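\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathscr L}
\newcommand{\KK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\ZFs}{\mathrm{ZF}^*}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rest}{\restriction}

\begin{document}

\title{On logics with interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the universe is constructible from a set, then well-order is undefinable in every definable logic with many-sorted interpolation. In ZFC alone, no definable extension of second order logic has many-sorted interpolation. Both facts come from one theorem, which extracts a truth predicate from such a logic. We then show that no logic between $\LL_{\omega_2,\omega}$ and $\LL_{\infty,\omega_2}$ has interpolation, even in the single-sorted sense. This answers a question of V\"a\"an\"anen and Veli\v{c}kovi\'c. Finally, we prove Lindstr\"om type theorems in which interpolation takes the place of compactness.
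\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The essential use of compactness in the proof of Lindstr\"om's Theorem \cite{Lin} is to produce a model in which a certain order has an infinite descending sequence. Barwise \cite{Bar} saw that this much survives in infinitary logic. Call a logic \emph{bounded}, or say that well-order is undefinable in it, if every sentence which forces an order to be well-founded also forces a bound on its length. Barwise proved that $\LL_{\infty,\omega}$ is the strongest bounded logic which does not distinguish partially isomorphic structures. Much later Shelah \cite{She} introduced the logic $\mathbb L^1_\kappa$, for $\kappa=\beth_\kappa$, and characterized it by a strong form of boundedness. V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} gave a second characterization, whose proof also passes through the undefinability of well-order.

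For first order logic and for $\mathbb L^1_\kappa$, the argument which gives the characterization also gives the Craig Interpolation Theorem. The other classical logic with interpolation, $\LL_{\omega_1,\omega}$ \cite{Lop}, is bounded as well. Shelah writes in \cite{She}:
\begin{quote}
``There is a feeling that Lindstr\"om theorem, EF-games and interpolation are inherently connected \dots''
\end{quote}
In all these examples interpolation is the conclusion. What does it tell us about a logic when it is the hypothesis? For the Robinson property the answer has been known since the early 1980s. Under a mild restriction on the number of symbols in a sentence it implies compactness, by results of Mundici \cite{Mun} and of Makowsky and Shelah \cite{MS}. Interpolation does not imply compactness, as $\LL_{\omega_1,\omega}$ shows, and as far as we know no weak form of compactness has been derived from it.

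There are many negative results about particular logics. Mostowski \cite{Mos}, Lindstr\"om \cite{Lin} and Burgess \cite{Bur} refuted interpolation for logics whose syntax and semantics are sufficiently simple, and Malitz \cite{Mal} refuted it for the larger infinitary languages. We refer to \cite{Vaa25} for a recent survey. Such results say that some interpolant is missing from a given logic. They do not prevent us from adding it, and $\mathbb L^1_\kappa$ shows that a repair of this kind can succeed. It is harder to exclude all repairs at once, because an interpolant is far from unique. It has to separate two given classes, and on all other structures it may behave in any way.

In this paper we show that strong logics cannot be repaired. By \emph{interpolation} we mean the many-sorted form, that is, the separation of disjoint relativized projective classes. We call the single-sorted form the \emph{Craig property}.\footnote{First order logic, $\LL_{\omega_1,\omega}$ and $\mathbb L^1_\kappa$ have both. Second order logic has the Craig property for the trivial reason that it can quantify the unwanted symbols away.} Our Main Theorem (Theorem~\ref{thm:main}) says that an unbounded logic with interpolation yields a truth predicate for $L[x]$, for every set of ordinals $x$. If the logic extends second order logic, it yields a truth predicate for the whole universe. We assume the usual closure properties, and nothing about the syntax or the size of the logic. For logics which are definable in set theory, as all logics are when one works in ZFC, Tarski's theorem then gives the following.
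\begin{enumerate}
\item[(A)] \emph{If $V=L[x]$ for some set of ordinals $x$, then every logic with interpolation is bounded.}
\item[(B)] \emph{No extension of second order logic has interpolation.}
\end{enumerate}
Some hypothesis on $V$ is needed in (A), since the conclusion fails if there is a proper class of Woodin cardinals. Definability is needed in (B), since V\"a\"an\"anen's sort logic \cite{Vaa79} has interpolation once a truth predicate is available as a class. Thus the existence of a truth predicate is \emph{equivalent} to the existence of an extension of second order logic with interpolation.

Boundedness in turn has strong consequences for a logic with interpolation. Malitz \cite{Mal} proved that, for regular $\kappa$, valid implications of $\LL_{\kappa,\omega}$ have interpolants in $\LL_{(2^{<\kappa})^+,\kappa}$. Shelah \cite{She} asked whether an intermediate logic explains this, and Problem (2) of \cite{VV} asks whether such a logic exists for every regular $\kappa$. We answer this negatively in ZFC.
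\begin{enumerate}
\item[(C)] \emph{If $\kappa$ is the successor of a cardinal of uncountable cofinality, then no logic between $\LL_{\kappa,\omega}$ and $\LL_{\infty,\kappa}$ has the Craig property.}
\end{enumerate}

The proof of the Main Theorem rests on an analogy with recursion theory, where a set separating a suitable pair of recursively enumerable sets computes a branch through a given recursive binary tree \cite{Sco}. We use an interpolant to compute a candidate for a branch through a class-sized tree. Either the candidate is a branch, and a truth predicate can be read off from it, or it leaves the tree at some level, and this level bounds an otherwise unbounded search. The tree is adapted from work of Kaufmann \cite{Kau} and of Enayat and Hamkins \cite{EH} on end extensions of models of set theory.

Section 2 fixes the terminology, and Section 3 contains the Main Theorem. Section 4 gives examples, including those which show that (A) and (B) are sharp. In Section 5 we prove (C). In Section 6 we use interpolation as a hypothesis in theorems of Lindstr\"om type, for sublogics of $\LL_{\infty,\omega}$, for second order logic and for sort logic. We end with some open problems.

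\section{Preliminaries}

Our base theory is NBG with the Axiom of Choice for sets. A class is \emph{definable} if it is defined by a formula of set theory with set parameters. The definable classes of any model of ZFC satisfy NBG, so a reader who admits only definable logics may read our theorems as schemes of ZFC.

We use the framework of \cite[Section 2]{VV}; see also \cite{BF}. Structures are single-sorted and sentences are sets. The satisfaction relation $\models_{\LL}$ of a logic $\LL$ is a class which respects isomorphisms, reducts and renamings. The sentences of vocabulary $\tau$ form the class $\LL[\tau]$. A logic is \emph{definable} if its sentences and its satisfaction relation are definable. We say that $\LL'$ \emph{extends} $\LL$, and write $\LL\le\LL'$, if every $\LL$-sentence is equivalent to an $\LL'$-sentence of the same vocabulary.

\begin{definition}\label{def:regular}
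A logic $\LL$ is \emph{regular} if the following hold.
\begin{enumerate}
\item Every atomic sentence is equivalent to an $\LL$-sentence.
\item $\LL$ is closed under negation, conjunction and existential quantification of a constant symbol.
\item (Atomic substitution) Suppose $\sigma$ contains a constant $d$, a binary relation symbol $U$, and a copy of each symbol of $\tau$ with one more argument. In a $\sigma$-structure, let $\fB_a$ be obtained by fixing this argument to be $a$ and restricting to $\{b:U(b,a)\}$. Then for every $\phi\in\LL[\tau]$ some sentence of $\LL[\sigma]$ says that $\fB_d$ is a $\tau$-structure which satisfies $\phi$.
\end{enumerate}
\end{definition}

From now on all logics are regular. We do not require $\LL[\tau]$ to be a set.

\begin{definition}
Let $\KK$ be a class of $\tau$-structures.
\begin{enumerate}
\item $\KK$ is \emph{projective} in $\LL$ if it is the class of $\tau$-reducts of the models of an $\LL$-sentence of some larger vocabulary.
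\item $\KK$ is \emph{relativized projective} in $\LL$ if there are an $\LL$-sentence $\phi$ and a unary predicate $P\notin\tau$ such that $\KK$ consists of the $\tau$-structures obtained by restricting a model $\fN$ of $\phi$ to $P^{\fN}$, where $P^{\fN}$ is nonempty and closed under the functions and constants of $\tau$. We call $\fN$ a \emph{generalized expansion} of its restriction.
\end{enumerate}
\end{definition}

A sentence of $\LL[\tau]$ \emph{separates} $\KK_0$ from $\KK_1$ if it is true in all members of $\KK_0$ and false in all members of $\KK_1$.

\begin{definition}
A logic has the \emph{Craig property} if any two disjoint projective classes of the same vocabulary are separated by a sentence. It has \emph{interpolation} if the same holds for relativized projective classes.
\end{definition}

These are the usual reformulations of the single-sorted and the many-sorted Craig Interpolation Theorem; see \cite{Vaa25}. Interpolation implies the Craig property. The Separation Lemma of \cite{VV} shows that $\mathbb L^1_\kappa$ has interpolation.

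\begin{remark}\label{rem:subst}
\normalfont
In describing a projective or relativized projective class we may use new symbols and first order conditions. We may also use conditions of the form ``$\fB_a\models\phi$'', under connectives and quantifiers, where $\phi$ is an $\LL$-sentence and $\fB_a$ is a structure on a subset of the universe which is first order definable from $a$. To see this, name the defining relations by new symbols and apply atomic substitution. We shall do this without comment.
\end{remark}

\begin{definition}
A logic is \emph{bounded} if in every relativized projective class of well-orders the order types are bounded by some ordinal. Otherwise it is \emph{unbounded}.
\end{definition}

\begin{lemma}\label{lem:wo}
Suppose $\LL$ has interpolation and $\KK$ is a relativized projective class of well-orders. Then some $\sigma\in\LL[\{<\}]$ has only well-orders as models, and is true in every order which embeds into a member of $\KK$. In particular, if $\LL$ is unbounded, then the class of all well-orders is defined by an $\LL$-sentence.
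\end{lemma}

\begin{proof}
The orders which embed into a member of $\KK$ form a relativized projective class. The structures in which $<$ is not a well-order form a projective class. Let $\sigma$ separate the first class from the second.
\end{proof}

A \emph{statement} is a sentence in the vocabulary $\{\in\}$ with sets as parameters, built from atomic ones by $\neg$, $\wedge$ and $\exists$. Its \emph{depth} is the height of its syntactic tree, atomic statements having depth $0$.

\begin{definition}\label{def:sat}
A class $T$ is a \emph{satisfaction class} for a transitive class $N$ if the following hold for all statements with parameters in $N$.
\begin{enumerate}
\item[(S1)] An atomic statement is in $T$ iff it is true.
\item[(S2)] $\neg s\in T$ iff $s\notin T$.
\item[(S3)] $s\wedge s'\in T$ iff $s\in T$ and $s'\in T$.
\item[(S4)] $\exists v\,\psi(v)\in T$ iff $\psi(b)\in T$ for some $b\in N$.
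\end{enumerate}
If these clauses hold whenever the statement on the left has depth at most $n$, we call $T$ an \emph{$n$-satisfaction class}.
\end{definition}

We allow $T$ to have other elements, which are irrelevant. By induction on depth, any two $n$-satisfaction classes for $N$ agree on the statements of depth at most $n$. Tarski's theorem says that $V$ has no definable satisfaction class.

\section{From interpolation to truth}

We prove the two parts of the Main Theorem together. In Sections \ref{sec:levels} and \ref{sec:tree}, and until the proof of Theorem~\ref{thm:main}, $\LL$ is a logic with interpolation, $x$ ranges over sets of ordinals, and we are in one of the following cases.

\medskip
\noindent{\bf Case L.} $\LL$ is unbounded, and $H^x_\xi=L_\xi[x]$.

\noindent{\bf Case V.} $\LL$ extends monadic second order logic, and $H^x_\xi=V_\xi$.
\medskip

In either case the sets $H^x_\xi$ are transitive, they increase continuously with $\xi$, and $H^x_\xi\in H^x_{\xi+1}$. Let $N^x$ be their union. Thus $N^x$ is $L[x]$ or $V$.

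\subsection{Levels}\label{sec:levels}

Fix a finite fragment $\ZFs$ of ZF. An \emph{$x$-level} is a set $H^x_\alpha$ which has $x$ as an element and satisfies $\ZFs$. By standard facts \cite[Chapters 12 and 13]{Jec} we can take $\ZFs$ so large that the following hold.
\begin{itemize}
\item $\ZFs$ proves that every set belongs to some $V_\xi$.
\item Levels are closed under pairs and finite sequences, and a statement belongs to a level iff its parameters do.
\item The functions $\xi\mapsto H^x_\xi$, and $\alpha\mapsto D^x_\alpha$ of Definition~\ref{def:tree} below, are absolute for $x$-levels.
\item In Case L, the $x$-levels are exactly the transitive models of $\ZFs$ which contain $x$ and satisfy $V=L[x]$.
\end{itemize}

By reflection, every $a\in N^x$ belongs to some $x$-level. Let $H(x,a)$ be the least one. Every $x$-level which is properly included in an $x$-level $H$ is an element of $H$, and $H$ recognizes it as an $x$-level. Hence, for $a\in H$, the set $H(x,a)$ is first order definable from $a$ in $(H,\in,x)$. It is the least $x$-level in $H$ which contains $a$ if there is one, and $H$ itself otherwise.

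\begin{lemma}\label{lem:levels}
The class of structures isomorphic to some $(H,\in,x)$, where $H$ is an $x$-level, is projective in $\LL$.
\end{lemma}

\begin{proof}
In both cases we say that $\ZFs$ holds and that $x$ is a set of ordinals.

In Case L we add that $V=L[x]$ and, using Lemma~\ref{lem:wo}, that the ordinals are well-ordered. Since every element has a rank, a model of these conditions is well-founded. Its transitive collapse is a level.

In Case V we follow Magidor \cite{Mag}. We add that the membership relation is well-founded and that every subset of an element is an element. These conditions are monadic second order. The transitive collapse of a model computes the sets $V_\xi$ correctly, so it is some $V_\alpha$.
\end{proof}

We can now let $\LL$ speak about sets. A \emph{family} is a class $A$ of pairs $(x,a)$ with $a\in N^x$. We write $A_x=\{a:(x,a)\in A\}$.

\begin{definition}
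Let $A$ be a family.
\begin{enumerate}
\item $A$ is \emph{decidable} if there is an $\LL$-sentence $\chi$ such that, for all $x$ and all $a\in N^x$,
\[
a\in A_x\iff (H(x,a),\in,x,a)\models\chi.
\]
\item $A$ is \emph{semidecidable} if there are decidable families $A^1,\dots,A^k$ and an existential second order formula $\phi$ such that $a\in A_x$ iff there is an $x$-level $H$ with $a\in H$ and
\[
(H,\in,x,A^1_x\cap H,\dots,A^k_x\cap H)\models\phi(a).
\]
\end{enumerate}
\end{definition}

In (2) the second order variables range over all relations on $H$, not only over those in $N^x$. The next lemma is the form in which we shall use interpolation.

\begin{lemma}\label{lem:sep}
If $C^0$ and $C^1$ are disjoint semidecidable families, then some decidable family includes $C^1$ and is disjoint from $C^0$.
\end{lemma}

\begin{proof}
Let $\KK_i$ be the class of structures isomorphic to some $(H(x,a),\in,x,a)$ with $(x,a)\in C^i$. The only isomorphism between transitive sets is the identity, so $\KK_0$ and $\KK_1$ are disjoint.

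We check that $\KK_i$ is relativized projective. Let $A^1,\dots,A^k$ and $\phi$ show that $C^i$ is semidecidable, and let $\chi_j$ decide $A^j$. Consider the structures $(H^*,\in,x,a,h,P,Q_1,\dots,Q_k,\bar R)$ such that:
\begin{enumerate}
\item $H^*$ is an $x$-level and $P=H(x,a)$,
\item $h\in H^*$ is an $x$-level which contains $a$,
\item for all $b\in H^*$, we have $Q_j(b)$ iff $(H(x,b),\in,x,b)\models\chi_j$,
\item the relations $\bar R$ witness that $(h,\in,x,Q_1\cap h,\dots,Q_k\cap h)\models\phi(a)$.
\end{enumerate}
By Lemma~\ref{lem:levels} and Remark~\ref{rem:subst}, their isomorphic copies form a projective class. Condition (3) says that $Q_j=A^j_x\cap H^*$. So such a structure exists, for given $x$ and $a$, exactly when $(x,a)\in C^i$. Restricting to $P$ we obtain $\KK_i$.

A sentence which separates $\KK_1$ from $\KK_0$ decides a family as required.
\end{proof}

\subsection{The tree of theories}\label{sec:tree}

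In this subsection $x$ is fixed, and we omit it from the notation. We attach to each level a complete record of its theory. The record also lists the theories of certain smaller sets $H_\xi$, namely those at which witnesses first appear. Its purpose is that any class which looks locally like such a record contains a satisfaction class. The idea comes from the proof of \cite[Theorem 2.1]{EH}, which refines an argument of Kaufmann \cite{Kau}. We need a version that uses no global well-order and can be checked one level at a time, so we give the details.

The letter $t$ denotes a finite sequence of statements, and $ts$ is the extension of $t$ by the statement $s$.

\begin{definition}\label{def:tree}
For an ordinal $\alpha$ we define a partial function $\xi_\alpha$ by recursion on the length of $t$.
\begin{enumerate}
\item $\xi_\alpha(\emptyset)=\alpha$.
\item Suppose $\xi_\alpha(t)=\xi$, and $s=\exists v\,\psi(v)$ has its parameters in $H_\xi$ and is true in $H_\xi$. Then $\xi_\alpha(ts)$ is the least $\eta$ such that $H_\xi\models\psi(b)$ for some $b\in H_\xi\cap H_{\eta+1}$.
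\end{enumerate}
In all other cases $\xi_\alpha$ is undefined. Let $D_\alpha$ be the set of pairs $(t,s)$ such that $\xi_\alpha(t)$ is defined and $s$ is a statement with parameters in $H_{\xi_\alpha(t)}$ which is true there. If $H=H_\alpha$ is a level, we write $D_H$ for $D_\alpha$.
\end{definition}

Since the hierarchy is continuous, in (2) we always have $\xi_\alpha(ts)<\xi_\alpha(t)$.

Now let $D\subseteq N$ be any class of pairs, and put $D(t)=\{s:(t,s)\in D\}$. We say that $t$ is \emph{full in} a level $H$ if $t\in H$ and the statement $b=b$ belongs to $D(t)$ for every $b\in H$.

\begin{definition}
The class $D$ is \emph{plausible in} a level $H$ if the following hold.
\begin{enumerate}
\item[(P1)] The empty sequence is full in $H$.
\item[(P2)] If $t$ is full in $H$, then $D(t)$ satisfies (S1), (S2) and (S3) for statements in $H$. Moreover, it contains a statement $\exists v\,\psi(v)\in H$ whenever it contains $\psi(b)$ for some $b\in H$.
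\item[(P3)] If $t$ is full in $H$ and $s=\exists v\,\psi(v)$ belongs to $D(t)\cap H$, then either $\psi(b)\in D(t)$ for some $b\in H$, or $ts$ is full in $H$.
\item[(P4)] There is no nonempty set $X\subseteq H$ of sequences such that for every $t\in X$ there is an existential statement $s\in D(t)$ with $ts\in X$.
\end{enumerate}
\end{definition}

The first three conditions are first order properties of $(H,\in,D\cap H)$, and the last is universal second order. Hence the \emph{failure} of plausibility is an existential second order property of this structure.

\begin{lemma}\label{lem:true}
If $H\subseteq H'$ are levels, then $D_{H'}$ is plausible in $H$.
\end{lemma}

\begin{proof}
Let $H=H_\beta$ and $H'=H_\alpha$. A sequence $t\in H$ is full in $H$ iff $\xi_\alpha(t)$ is defined and at least $\beta$. This gives (P1). It also gives (P2), because $D_\alpha(t)$ is the theory of $H_{\xi_\alpha(t)}$.

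For (P3), let $\eta=\xi_\alpha(ts)$. If $ts$ is not full in $H$, then $\eta<\beta$, so $s$ has a witness in $H_{\eta+1}\subseteq H$.

Finally, suppose $X$ is as in (P4). Then $\xi_\alpha$ is defined on all of $X$, and its values on $X$ have no least element. This is impossible.
\end{proof}

\begin{lemma}\label{lem:branch}
Suppose $D\subseteq N$ is plausible in all sufficiently large levels. Then $D(t)$ is a satisfaction class for $N$, for some $t\in N$.
\end{lemma}

\begin{proof}
Suppose not. Call $t\in N$ \emph{full} if $D(t)$ contains $b=b$ for every $b\in N$. By (P1) the empty sequence is full.

Let $t$ be full. Applying (P2) in large levels, we see that $D(t)$ satisfies (S1), (S2), (S3) and the right to left direction of (S4). Since $D(t)$ is not a satisfaction class, it contains some $s=\exists v\,\psi(v)$ such that $\psi(b)\notin D(t)$ for all $b\in N$. By (P3), the sequence $ts$ is full in all large levels, and so it is full.

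By Replacement, for every $\beta$ there is a least $f(\beta)>\beta$ such that each full $t\in H_\beta$ has an extension $ts$ of this kind in $H_{f(\beta)}$. Let $\delta=\sup_n f^n(1)$, and let $X$ be the set of full sequences in $H_\delta$. Then $X$ violates (P4) in every level which includes $H_\delta$, a contradiction.
\end{proof}

\subsection{The Main Theorem}

A \emph{section} of a class $C$ is a class of the form $\{q:(p,q)\in C\}$, where $p$ is a set. The next proposition is the heart of the proof. It says that $\LL$ can carry out an unbounded search, unless it has already produced a satisfaction class.

\begin{proposition}\label{prop:jump}
Let $A$ be a decidable family and $\phi$ a first order formula. Define a family $K$ by letting $a\in K_x$ iff there is an $x$-level $H$ with $a\in H$ and
\begin{equation}\label{eq:witness}
(H,\in,x,A_x\cap H)\models\phi(a).
\end{equation}
Then there are decidable families $B$ and $S$ such that, for every $x$, either $B_x=K_x$ or some section of $S_x$ is a satisfaction class for $N^x$.
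\end{proposition}

\begin{proof}
For $a\in K_x$, let $W(x,a)$ be the least $x$-level which contains $a$ and satisfies \eqref{eq:witness}. Define two families by
\begin{align*}
C^1_x&=\{((a,t),s)\in N^x: a\in K_x \text{ and } (t,s)\in D_{W(x,a)}\},\\
C^0_x&=\{((a,t),s)\in N^x: a\in K_x \text{ and } (t,s)\notin D_{W(x,a)}\}.
\end{align*}
They are disjoint. They are also semidecidable. Indeed, let $H$ be an $x$-level containing $a$. Then $(H,\in,x,A_x\cap H)$ can tell whether $W(x,a)$ exists and is an element of $H$. If so, it identifies $W(x,a)$ and computes $D_{W(x,a)}$ correctly.

By Lemma~\ref{lem:sep} there is a decidable family $S$ which includes $C^1$ and is disjoint from $C^0$. For \emph{every} $a\in N^x$ put
\[
D^{x,a}=\{(t,s):((a,t),s)\in S_x\}.
\]
If $a\in K_x$, then $D^{x,a}=D_{W(x,a)}$. If $a\notin K_x$, we know nothing about $D^{x,a}$.

Now define a family $K'$ by letting $a\in K'_x$ iff there is an $x$-level $H$ containing $a$ such that:
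\begin{enumerate}
\item no $x$-level included in $H$ contains $a$ and satisfies \eqref{eq:witness},
\item $D^{x,a}$ is not plausible in $H$.
\end{enumerate}
Condition (1) is first order in $(H,\in,x,A_x\cap H)$, and condition (2) is existential second order in $(H,\in,S_x\cap H)$. So $K'$ is semidecidable.

We claim that $K$ and $K'$ are disjoint. Suppose $a\in K_x$ and $H$ satisfies (1). Then $H\subseteq W(x,a)$. By Lemma~\ref{lem:true}, the class $D^{x,a}=D_{W(x,a)}$ is plausible in $H$, so (2) fails. Since $K$ is semidecidable, Lemma~\ref{lem:sep} gives a decidable family $B$ which includes $K$ and is disjoint from $K'$.

Finally, fix $x$ and suppose that no section of $S_x$ is a satisfaction class for $N^x$. Let $a\in N^x\setminus K_x$. Each class $D^{x,a}(t)$ is a section of $S_x$. So, by Lemma~\ref{lem:branch}, there are arbitrarily large $x$-levels in which $D^{x,a}$ is not plausible. Any such level which contains $a$ satisfies (1) and (2). Hence $a\in K'_x$, and so $a\notin B_x$. This shows that $B_x=K_x$.
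\end{proof}

\begin{lemma}\label{lem:partial}
For every $x$ and every $n<\omega$ there is a decidable family $A$ such that $A_x$, or one of its sections, is an $n$-satisfaction class for $N^x$.
\end{lemma}

\begin{proof}
Fix $x$. If there is a decidable $S$ such that a section of $S_x$ is a satisfaction class, we are done. So assume there is none. We show by induction on $n$ that some decidable $A$ makes $A_x$ an $n$-satisfaction class. The induction is legitimate in NBG, since quantification over decidable families is quantification over $\LL$-sentences.

Let $\phi(s)$ be the first order formula, with a predicate $Q$, which says that $s$ is a statement and that one of the following holds:
\begin{itemize}
\item $s$ is atomic and true,
\item $s=\neg s'$ and $s'\notin Q$,
\item $s=s'\wedge s''$ and $s',s''\in Q$,
\item $s=\exists v\,\psi(v)$ and $\psi(b)\in Q$ for some $b$.
\end{itemize}
Given a decidable $A$, form $K$ from $A$ and $\phi$ as in Proposition~\ref{prop:jump}. By our assumption $K_x=B_x$ for some decidable $B$.

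For any $A$, for instance the empty family, $K_x$ is a $0$-satisfaction class. If $A_x$ is an $n$-satisfaction class, then $K_x$ agrees with $A_x$ on statements of depth at most $n$. By the choice of $\phi$, it is therefore an $(n+1)$-satisfaction class.
\end{proof}

\begin{theorem}[The Main Theorem]\label{thm:main}
Let $\LL$ be a logic with interpolation.
\begin{enumerate}
\item If $\LL$ is unbounded, then $L[x]$ has a satisfaction class, for every set of ordinals $x$.
\item If $\LL$ extends monadic second order logic, then $V$ has a satisfaction class.
\end{enumerate}
In both cases the satisfaction class is first order definable from $\LL$ and $x$, where in (2) we take $x=\emptyset$.
\end{theorem}

\begin{proof}
We are in Case L for (1) and in Case V for (2). Let $T$ be the class of statements $s$ with the following property. If $n$ is the depth of $s$, then for some decidable $A$, either $A_x$ or one of its sections is an $n$-satisfaction class for $N^x$ which contains $s$. This definition quantifies only over sentences and sets.

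By Lemma~\ref{lem:partial}, $n$-satisfaction classes of this form exist for all $n$. Any two $n$-satisfaction classes agree up to depth $n$. Hence $T$ agrees with each of them up to depth $n$, and so $T$ satisfies all the clauses of Definition~\ref{def:sat}.
\end{proof}

Together with Tarski's theorem this gives (A) and (B) of the introduction.

\begin{corollary}\label{cor:AB}
Let $\LL$ be a definable logic with interpolation.
\begin{enumerate}
\item If $V=L[x]$ for some set of ordinals $x$, then $\LL$ is bounded.
\item $\LL$ does not extend monadic second order logic. \qed
\end{enumerate}
\end{corollary}

\section{Examples}

We first list some logics to which Corollary~\ref{cor:AB} applies, and then show that its hypotheses cannot be dropped.

\subsection{Logics which cannot be repaired}

The well-order quantifier and $\LL_{\omega_1,\omega_1}$ define well-order outright. The logic with the H\"artig equicardinality quantifier is also unbounded. It can describe a linear order with sets $A_a$ attached to its points such that, whenever $a<b$, we have $A_a\subseteq A_b$ and $|A_a|\ne|A_b|$. Every such order is well-founded, and every order type occurs. Thus, if $V=L[x]$, none of these logics has a definable extension with interpolation.

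The hypothesis $V=L[x]$ holds in every set generic extension of $L$. Moreover, each $V_\gamma$ is included in some $L[x]$. So the conclusion of Corollary~\ref{cor:AB}(1) is compatible with measurable cardinals, with Woodin cardinals, and with any other large cardinal property which is witnessed in a rank initial segment of the universe.

\subsection{Sort logic}\label{sec:sort}

Suppose $T$ is a satisfaction class for $V$. We define a logic $\LL^s$. Its sentences are triples $(\tau,\phi,p)$, where $\tau$ is a vocabulary, $\phi$ is a formula of set theory with two free variables, and $p$ is a set. A structure $\fM$ satisfies $(\tau,\phi,p)$ iff $\phi(\fM',p)\in T$ for some $\fM'$ isomorphic to $\fM\rest\tau$.

Renaming, each operation of Definition~\ref{def:regular}, and the passage to a relativized projective class are all carried out by changing $\phi$ and $p$ in a uniform way. So $\LL^s$ is regular, and every relativized projective class is itself defined by a sentence. In particular, $\LL^s$ has interpolation. It extends second order logic and $\LL_{\infty,\omega}$. It is a version with set parameters of V\"a\"an\"anen's sort logic \cite{Vaa79}. Combining this with Theorem~\ref{thm:main} we obtain the following.

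\begin{corollary}
Second order logic has an extension with interpolation if and only if $V$ has a satisfaction class. If $V=L[x]$, both conditions are equivalent to the existence of an unbounded logic with interpolation. \qed
\end{corollary}

\subsection{Projective logic}\label{sec:proj}

Let $\HC$ be the set of hereditarily countable sets. We use the following theorem of Woodin; see \cite[Section 3.1]{Lar}. If there is a proper class of Woodin cardinals, then $\HC^{V[G]}\prec\HC^{V[G][G']}$ whenever $V[G]$ is a set generic extension, possibly trivial, and $V[G][G']$ is a set generic extension of it.

A logic has the \emph{L\"owenheim property} if every sentence with a model has a countable model.

\begin{proposition}
If there is a proper class of Woodin cardinals, then there is a definable unbounded logic with interpolation and the L\"owenheim property.
\end{proposition}

\begin{proof}
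A sentence consists of a finite vocabulary $\tau$, listed in some order, and a formula $\phi(v)$ of set theory. We code $\tau$-structures as tuples. Given $\fM$, pass to a set generic extension in which $\fM$ is countable. We say that $\fM$ satisfies the sentence if, in this extension, $\HC\models\phi(\fM')$ for some $\fM'\in\HC$ isomorphic to $\fM\rest\tau$.

By Woodin's theorem the answer does not change in further extensions. Every set generic extension can be absorbed into an extension by $\mathrm{Coll}(\omega,\lambda)$, for all large $\lambda$, and this forcing is weakly homogeneous. So the answer does not depend on the extension, and satisfaction is definable. The closure properties of Definition~\ref{def:regular} can be checked in a single extension. Well-foundedness is absolute, so the logic is unbounded. If a sentence has a model, then $\HC$ of some extension says so. Hence $\HC^V$ says so too, and the sentence has a countable model.

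Let $\KK_0$ and $\KK_1$ be disjoint relativized projective classes, given by sentences $\phi_0$ and $\phi_1$. These sentences mention only finitely many symbols, and the other symbols can be interpreted arbitrarily, so we may assume that the vocabulary is finite. Let $\psi_i$ be the sentence which says, in $\HC$, that $v$ has a generalized expansion satisfying $\phi_i$. By collapsing a witness we see that $\psi_i$ is true in all members of $\KK_i$. If $\psi_0\wedge\psi_1$ had a model, it would have a countable one. This model would have generalized expansions of both kinds in $V$, which is impossible. So $\psi_0$ separates $\KK_0$ from $\KK_1$.
\end{proof}

\section{A gap above $\LL_{\omega_1,\omega}$}

We turn to bounded logics. The results of this section need only the Craig property, together with a weak form of boundedness.

\begin{definition}
Let $\LL$ be a logic.
\begin{enumerate}
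\item $\LL$ is \emph{weakly bounded} if every sentence of $\LL[\{<\}]$ which is false in all ill-founded linear orders is also false in arbitrarily large ordinals.
\item $\LL$ \emph{characterizes} an ordinal $\gamma$ if the class of orders of type $\gamma$ is projective in $\LL$.
\end{enumerate}
\end{definition}

Every bounded logic is weakly bounded. The next lemma is an example of Malitz \cite{Mal}.

\begin{lemma}\label{lem:malitz}
If $\LL\le\LL_{\infty,\infty}$ has the Craig property, then $\LL$ is weakly bounded.
\end{lemma}

\begin{proof}
Suppose $\sigma$ is false in all ill-founded linear orders and true in all ordinals $\ge\nu$. Consider the disjoint unions $[\fA,\fB]$ of two linear orders which satisfy $\sigma$, with predicates for the two parts. Let $\KK_0$ consist of those in which $\fA$ is isomorphic to a proper initial segment of $\fB$. Let $\KK_1$ consist of those in which $\fB$ is isomorphic to a proper initial segment of $\fA$. These are disjoint projective classes. So they are separated by a sentence of some $\LL_{\infty,\theta^+}$, say of quantifier rank $\beta$.

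Let $\equiv^\beta_\theta$ denote back and forth equivalence up to $\beta$ with moves of size at most $\theta$. It implies agreement on such sentences, and it has only a set of equivalence classes of linear orders; see \cite{Dic} or \cite[Section 5]{VV}. So there are ordinals $\nu\le\alpha<\alpha'$ with $\alpha\equiv^\beta_\theta\alpha'$. Playing on the two parts separately, we get $[\alpha,\alpha']\equiv^\beta_\theta[\alpha',\alpha]$. But the first structure is in $\KK_0$ and the second is in $\KK_1$, a contradiction.
\end{proof}

The following device is familiar from the study of well-ordering numbers \cite{BK}.

\begin{lemma}\label{lem:size}
If $\LL$ characterizes a cardinal $\nu$ of uncountable cofinality, then the class of well-orders of cardinality $\nu$ is projective in $\LL$.
\end{lemma}

\begin{proof}
Given a linear order $(A,<)$, say that there are a second order $\prec$ on $A$, of type $\nu$, and a binary function $F$ with the following property. For each $b$, the map $F(b,\cdot)$ embeds $(\{a:a\prec b\},<)$ into $(A,\prec)$.

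If $<$ is a well-order and $|A|=\nu$, these exist, because each set $\{a:a\prec b\}$ has cardinality less than $\nu$. Conversely, an infinite $<$-descending sequence would be $\prec$-bounded by some $b$. Then $F(b,\cdot)$ would map it to a $\prec$-descending sequence.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $\LL$ be a weakly bounded logic with the Craig property, and suppose $\LL$ characterizes a cardinal $\nu$ of uncountable cofinality. Then $\LL$ characterizes some cardinal $\nu'>\nu$. Moreover, some $\LL$-sentence of the empty vocabulary is true in all cardinalities $\mu$ with $\nu\le\mu<\nu'$, and false in cardinality $\nu'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:size}, some sentence $\sigma$ separates the well-orders of cardinality $\nu$ from the ill-founded linear orders. Since $\LL$ is weakly bounded, there is a least $\gamma\ge\nu$ in which $\sigma$ is false. Then $\gamma\ge\nu^+$.

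For a point $d$ of a linear order, let $I_d$ be the initial segment below $d$. Consider the following projective condition on a linear order with a distinguished point $c$:
\begin{equation}\label{eq:segments}
\text{$I_c$ has type $\nu$, and $I_d\models\sigma$ for all $d\ge c$.}
\end{equation}
It implies that every $I_d$ is well-ordered, and so the whole order is well-ordered. By the choice of $\gamma$, the order types for which \eqref{eq:segments} can be satisfied are exactly the ordinals $\delta$ with $\nu<\delta\le\gamma$. If we add that the whole order does not satisfy $\sigma$, only $\gamma$ remains. So $\LL$ characterizes $\gamma$.

Hence the sets of cardinality $\nu$ and the sets of cardinality $|\gamma|$ form disjoint projective classes in the empty vocabulary. Let $\chi$ separate the first from the second. Let $\nu'$ be the least cardinal above $\nu$ in which $\chi$ is false. Then $\nu'\le\gamma$.

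Now add to \eqref{eq:segments} that $I_d\models\chi$ for all $d\ge c$, and that the whole universe does not satisfy $\chi$. The first addition bounds the order type by $\nu'$, and the second makes it at least $\nu'$. The ordinal $\nu'$ satisfies all the conditions. So $\LL$ characterizes $\nu'$.
\end{proof}

We can now answer Problem (2) of \cite{VV}.

\begin{theorem}\label{thm:problem}
Suppose $\theta$ is a cardinal of uncountable cofinality and $n<\omega$. Then no logic $\LL$ with
\[
\LL_{\theta^+,\omega}\le\LL\le\LL_{\infty,\theta^{+n}}
\]
has the Craig property. In particular, for $\kappa=\theta^+$, no logic between $\LL_{\kappa,\omega}$ and $\LL_{(2^{<\kappa})^+,\kappa}$ has the Craig property.
\end{theorem}

\begin{proof}
Suppose $\LL$ is such a logic. By Lemma~\ref{lem:malitz} it is weakly bounded. It characterizes $\theta$, by a sentence of $\LL_{\theta^+,\omega}$ with a constant for each ordinal below $\theta$. Let $\lambda=\theta^{+n}$, and let $\nu$ be the largest cardinal with $\theta\le\nu\le\lambda$ which $\LL$ characterizes. Then $\nu$ has uncountable cofinality.

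Let $\nu'$ be given by Theorem~\ref{thm:gap}. By the choice of $\nu$ we have $\nu'>\lambda$. So some $\LL$-sentence of the empty vocabulary is true in cardinality $\lambda$ and false in cardinality $\nu'$. But all sets of cardinality at least $\lambda$ satisfy the same sentences of $\LL_{\infty,\lambda}$.
\end{proof}

The Main Theorem allows us to remove the upper bound on $\LL$ altogether.

\begin{corollary}
Assume $V=L[x]$. Every definable logic with interpolation which extends $\LL_{\omega_2,\omega}$ has, for each $n<\omega$, a satisfiable sentence with no model of cardinality less than $\aleph_n$.
\end{corollary}

\begin{proof}
The logic is bounded by Corollary~\ref{cor:AB}, and it characterizes $\omega_1$. If all the cardinals which it characterizes were below $\aleph_n$, the largest of them would contradict Theorem~\ref{thm:gap}.
\end{proof}

\section{Characterizing logics by interpolation}

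Our first result is Lindstr\"om's Theorem with interpolation in place of compactness. The second half of its proof is the back and forth argument of Lindstr\"om \cite{Lin} and Barwise \cite{Bar}.

\begin{theorem}\label{thm:lindstrom}
Assume $V=L[x]$. Let $\LL$ be a definable logic with interpolation and the L\"owenheim property. Then every $\LL$-sentence of a finite relational vocabulary is equivalent to a sentence of $\LL_{\infty,\omega}$ of countable quantifier rank.
\end{theorem}

\begin{proof}
We first show that in every relativized projective class $\KK$ of well-orders the order types have a countable bound. Let $\sigma$ be given by Lemma~\ref{lem:wo}. By Corollary~\ref{cor:AB} the logic is bounded, so there is a least $\gamma>0$ in which $\sigma$ is false. All order types in $\KK$ are less than $\gamma$. Consider the linear orders which do not satisfy $\sigma$, but in which every nonempty segment $I_d$ does. These are exactly the orders of type $\gamma$. By the L\"owenheim property, $\gamma$ is countable.

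Now let $\phi\in\LL[\tau]$, where $\tau$ is finite and relational. Let $\KK$ be the class of linear orders $W$ for which there are $\fA\models\phi$, $\fB\models\neg\phi$, and nonempty sets $J_w$ of finite partial isomorphisms from $\fA$ to $\fB$, for $w\in W$, with the following property. Whenever $w'<w$, each member of $J_w$ can be extended within $J_{w'}$ so as to cover any given element of $\fA$ or of $\fB$. Coding partial isomorphisms by elements, we see that $\KK$ is relativized projective.

Suppose some $W\in\KK$ is ill-founded. Add a predicate for a nonempty subset $X$ of $W$ with no least element, and pass to a countable model. There the union of the sets $J_w$, for $w\in X$, is a back and forth system between a countable model of $\phi$ and a countable model of $\neg\phi$. So these models are isomorphic, which is absurd.

Hence $\KK$ consists of well-orders, and some countable ordinal $\beta>0$ is not in $\KK$. It follows that any two structures which satisfy the same $\LL_{\infty,\omega}$-sentences of quantifier rank $\beta$ agree on $\phi$. This equivalence relation has only a set of classes, and each class is defined by a sentence of quantifier rank $\beta$ \cite{Dic}. So $\phi$ is equivalent to a disjunction of such sentences.
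\end{proof}

The logic of Section~\ref{sec:proj} shows that the hypothesis on $V$ cannot be dropped. One should not expect the stronger conclusion $\LL\le\LL_{\omega_1,\omega}$, in view of the well-behaved proper extensions of $\LL_{\omega_1,\omega}$ constructed by Harrington \cite{Harr}.

Second order logic has the Craig property and defines well-order, so the Main Theorem does need the many-sorted form of interpolation. In the constructible universe this is the basic exception. On infinite structures, second order logic is the weakest logic with these two properties.

\begin{theorem}\label{thm:second}
Assume $V=L$. Suppose $\LL$ has the Craig property and some $\LL$-sentence defines the class of well-orders. Then every second order sentence is equivalent, on infinite structures, to an $\LL$-sentence.
\end{theorem}

\begin{proof}
By induction on formulas, it suffices to show the following. If $\tau$ is finite, $R$ is a $k$-ary relation symbol and $\phi\in\LL[\tau\cup\{R\}]$, then $\exists R\,\phi$ is equivalent on infinite structures to an $\LL$-sentence.

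Suppose $\fM$ is an infinite $\tau$-structure which satisfies $\exists R\,\phi$, and $<$ is a well-order of its universe $M$. Transfer $\fM$ to the order type of $<$, and take the $<_L$-least relation which satisfies $\phi$ in this copy. Let $R_<$ be the corresponding relation on $M$. Let $\KK_1$ be the class of structures $(\fM,<,\bar a)$, with $\fM$ and $<$ as above, such that $\bar a\in R_<$. Let $\KK_0$ be the class of those with $\bar a\notin R_<$.

These classes are disjoint, and we claim that they are projective. Fix a finite set $\Gamma$ of sentences, true in $L_{\mu^+}$ for every infinite cardinal $\mu$, such that every transitive model of $\Gamma$ is some $L_\gamma$, is an initial segment of $<_L$, and computes $<_L$ correctly. We say that there is a relation $E$ on $M$ such that $(M,E)$ is a well-founded model of $\Gamma$ which contains:
\begin{enumerate}
\item a copy $\bar\fM$ of $\fM$ whose universe is an ordinal, by an isomorphism which takes $<$ to the order of this ordinal,
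\item a relation $\bar R$ such that $(\bar\fM,\bar R)\models\phi$, while $(\bar\fM,R')\models\neg\phi$ for all $k$-ary relations $R'<_L\bar R$ on this ordinal.
\end{enumerate}
Finally, we say whether the image of $\bar a$ is in $\bar R$. These conditions are projective by Remark~\ref{rem:subst}, and they force $\bar R$ to be the copy of $R_<$. A suitable $E$ exists because the copies of $\fM$ and $R_<$ lie in $L_{|M|^+}$, and hence in some $L_\gamma\models\Gamma$ of cardinality $|M|$. This proves the claim.

Let $\chi$ separate $\KK_1$ from $\KK_0$. For any infinite $\fM$ and any well-order $<$ of $M$, put $R^\chi_<=\{\bar a:(\fM,<,\bar a)\models\chi\}$. If $\fM\models\exists R\,\phi$, then $R^\chi_<=R_<$. Therefore $\fM\models\neg\exists R\,\phi$ iff there is a well-order $<$ such that $(\fM,R^\chi_<)\models\neg\phi$. So the infinite models of $\neg\exists R\,\phi$ form a projective class, and so do the infinite models of $\exists R\,\phi$. A sentence which separates the second class from the first is as required.
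\end{proof}

Finally, we show that the logic $\LL^s$ of Section~\ref{sec:sort} is the weakest logic with interpolation above second order logic and $\LL_{\infty,\omega}$.

\begin{theorem}\label{thm:sort}
Suppose $\LL$ has interpolation and extends both second order logic and $\LL_{\infty,\omega}$. Then $V$ has a satisfaction class, and $\LL^s\le\LL$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives a satisfaction class $T$. The class of $\tau$-models of an $\LL^s$-sentence, as well as its complement, is closed under isomorphism and has the form $\KK=\{\fM:\phi(\fM,p)\in T\}$. By interpolation it suffices to show that every such class is relativized projective in $\LL$.

Let $n$ be the depth of $\phi$. Apply Lemma~\ref{lem:partial} in Case V with $x=\emptyset$. We get a decidable family $A$ such that either $A_\emptyset$, or its section at some set $r$, agrees with $T$ up to depth $n$. Call this class $T_n$.

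Recall that every set is defined by a formula of $\LL_{\infty,\omega}$, uniformly in all transitive sets which contain it. So, as in the proof of Lemma~\ref{lem:sep}, we can describe in $\LL$ a level $H$ which contains $\phi$, $p$, $r$ and $\tau$, together with the predicate $A_\emptyset\cap H$. We add that some element $m\in H$ is a $\tau$-structure with $\phi(m,p)\in T_n$, and that $P$ is the universe of $m$. By a conjunction over $\tau$, we also say that each symbol of $\tau$ is interpreted on $P$ as it is in $m$. The restrictions of these structures to $P$ are exactly the members of $\KK$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Is it consistent that the logic with the H\"artig quantifier has a definable extension with interpolation? By Corollary~\ref{cor:AB} this fails if $V=L[x]$.
\item What is the consistency strength of the existence of a definable unbounded logic with interpolation? Section~\ref{sec:proj} gives an upper bound.
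\item Is there a bounded logic with interpolation which extends both $\LL_{\infty,\omega}$ and cofinality logic?
\item Theorem~\ref{thm:problem} says nothing about successors of cardinals of countable cofinality, nor about weakly inaccessible cardinals. Can there be a logic with the Craig property between $\LL_{\kappa,\omega}$ and $\LL_{(2^{<\kappa})^+,\kappa}$ when $\kappa>\omega_1$ is regular and $\kappa\le 2^{\aleph_0}$?
\item Does every extension of second order logic with interpolation contain sort logic without parameters? Our proof of Theorem~\ref{thm:sort} uses $\LL_{\infty,\omega}$ to name the set at which a section is taken.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bar} J. Barwise, Axioms for abstract model theory, \emph{Ann. Math. Logic} 7 (1974), 221--265.

\bibitem{BF} J. Barwise and S. Feferman (eds.), \emph{Model-Theoretic Logics}, Springer, 1985.

\bibitem{BK} J. Barwise and K. Kunen, Hanf numbers for fragments of $L_{\infty\omega}$, \emph{Israel J. Math.} 10 (1971), 306--320.

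\bibitem{Bur} J. P. Burgess, Descriptive set theory and infinitary languages, \emph{Zb. Rad. Mat. Inst. Beograd} 2(10) (1977), 9--30.

\bibitem{Dic} M. A. Dickmann, \emph{Large Infinitary Languages}, North-Holland, 1975.

\bibitem{EH} A. Enayat and J. D. Hamkins, ZFC proves that the class of ordinals is not weakly compact for definable classes, \emph{J. Symb. Log.} 83 (2018), 146--164.

\bibitem{Harr} L. Harrington, Extensions of countable infinitary logic which preserve most of its nice properties, \emph{Arch. Math. Logik} 20 (1980), 95--102.

\bibitem{Jec} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Kau} M. Kaufmann, Blunt and topless end extensions of models of set theory, \emph{J. Symb. Log.} 48 (1983), 1053--1073.

\bibitem{Lar} P. B. Larson, \emph{The Stationary Tower}, American Mathematical Society, 2004.

\bibitem{Lin} P. Lindstr\"om, On extensions of elementary logic, \emph{Theoria} 35 (1969), 1--11.

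\bibitem{Lop} E. G. K. Lopez-Escobar, An interpolation theorem for denumerably long formulas, \emph{Fund. Math.} 57 (1965), 253--272.

\bibitem{Mag} M. Magidor, On the role of supercompact and extendible cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.

\bibitem{MS} J. A. Makowsky and S. Shelah, Positive results in abstract model theory: a theory of compact logics, \emph{Ann. Pure Appl. Logic} 25 (1983), 263--299.

\bibitem{Mal} J. Malitz, Infinitary analogs of theorems from first order model theory, \emph{J. Symb. Log.} 36 (1971), 216--228.

\bibitem{Mos} A. Mostowski, Craig's interpolation theorem in some extended systems of logic, in \emph{Logic, Methodology and Philosophy of Science III}, North-Holland, 1968, 87--103.

\bibitem{Mun} D. Mundici, Compactness, interpolation and Friedman's third problem, \emph{Ann. Math. Logic} 22 (1982), 197--211.

\bibitem{Sco} D. Scott, Algebras of sets binumerable in complete extensions of arithmetic, in \emph{Proc. Sympos. Pure Math.} V, American Mathematical Society, 1962, 117--121.

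\bibitem{She} S. Shelah, Nice infinitary logics, \emph{J. Amer. Math. Soc.} 25 (2012), 395--427.

\bibitem{Vaa79} J. V\"a\"an\"anen, Abstract logic and set theory I: Definability, in \emph{Logic Colloquium '78}, North-Holland, 1979, 391--421.

\bibitem{Vaa25} J. V\"a\"an\"anen, Interpolation in model theory, arXiv:2507.19097.

\bibitem{VV} J. V\"a\"an\"anen and B. Veli\v{c}kovi\'c, On some infinitary logics, arXiv:2402.13344.

\end{thebibliography}

\end{document}
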